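\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\title{Parabolic problems with hysteresis that have no periodic solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\Re}{{\rm Re\,}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\lcm}{{\rm lcm}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
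\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
We study the heat equation whose boundary flux is switched by a relay with hysteresis. Gurevich and Tikhomirov described its periodic solutions with two switchings per period and asked whether periodic solutions can be absent. We prove that they can, even if any number of switchings is allowed. For every smooth bounded domain and every distribution of heaters, there is a sensor weight for which this happens on a set of hysteresis gaps of positive measure. In suitable domains, both the heater density and the sensor weight can be taken strictly positive. In these examples, the switching of every solution is quasiperiodic in the limit.
\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

The relay with two thresholds is one of the basic models of hysteresis~\cite{KP,Vis}. When it closes a feedback loop around a dissipative linear system, the loop oscillates, and the classical theory looks for these oscillations among periodic functions~\cite{Tsy}. This paper is about whether a periodic oscillation has to exist.

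We consider the following model of a thermostat. The temperature $v(x,t)$ in a bounded domain $Q\subset\bbR^n$ satisfies
\begin{equation}\label{eqProblem}
v_t=\Delta v\quad(x\in Q),\qquad
\frac{\partial v}{\partial\nu}=K(x)\,\cH(\hat v)(t)\quad(x\in\partial Q),\qquad
\hat v(t)=\int_Q m(x)v(x,t)\,dx .
\end{equation}
Here $\nu$ is the outward normal, $K$ describes the heaters, and $m$ describes the sensors. The relay $\cH(\hat v)$ jumps to $-1$ when $\hat v$ rises to a threshold $\beta$, and jumps to $1$ when $\hat v$ falls to a threshold $\alpha<\beta$. We call $\beta-\alpha$ the {\it gap}.

Models of this kind go back to Glashoff and Sprekels~\cite{GS}. Periodic solutions on an interval were studied in~\cite{Pr,FJ} and, more recently, in~\cite{EPT}, where existence and stability are proved for sensors located near the boundary. For the periodicity problem in general switching systems, see~\cite{Sei,Sz}. In arbitrary dimension, periodic solutions are known to exist if $m$ is constant~\cite{GJS}, if $m$ is almost constant or the gap is large~\cite{G}, or if the relay is replaced by a continuous Preisach operator~\cite{GJ}.

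The work closest to ours is that of Gurevich and Tikhomirov~\cite{GT}. They found all periodic solutions of~\eqref{eqProblem} with two switchings per period. The half-period must solve a characteristic equation, which always has a root, and the corresponding trajectory must not reach the threshold prematurely. They deduced that a periodic solution exists for all small gaps if $\int_{\partial Q}mK\,d\Gamma>0$, and showed that it may be unstable. They left open whether~\eqref{eqProblem} can have no periodic solutions~\cite[Remark~4.3]{GT}. To our knowledge, the question has not been answered since, even for solutions with two switchings.

We answer it with no restriction on the number of switchings. We construct data $(Q,K,m)$, an interval of gaps, and a continuous nonconstant function $\omega$ of the gap such that
\begin{enumerate}
\item a periodic solution exists if and only if $\omega$ is rational, and then the denominator of $\omega$ determines the number of switchings of every periodic solution;
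\item if $\omega$ is irrational, the intervals between the switchings of every solution are quasiperiodic in the limit;
\item $\omega$ is irrational on a set of positive Lebesgue measure.
\end{enumerate}
A suitable weight $m$ exists for {\it every} $Q$ and $K$ (Theorem~\ref{tAnyDomain}). For each $n\ge2$, there are also examples in the physical class $K>0$, $m>0$ (Theorem~\ref{tPositive}).

Invariant tori born from a periodic orbit are known in relay systems; see, e.g., \cite{SKHB}. Such tori coexist with that orbit. Our tasks are to remove the orbit without touching the torus, and to control the whole phase space. We do so by designing the impulse response of the heat equation. Its early part creates an attracting invariant circle around a repelling fixed point. Its late part is not felt on the circle, but forces a premature switching at the fixed point.

The plan is the following. In Sec.~\ref{secSetting}, we derive a recurrence for the switching moments. In Sec.~\ref{secModel}, we build a model recurrence whose admissible solutions all lie in an annulus. In Sec.~\ref{secCircle}, we prove properties 1--3 for all impulse responses close to the model one. In Sec.~\ref{secRealization}, we show that the heat equation produces such responses.

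\section{Setting of the Problem. Reduction to a Recurrence}\label{secSetting}

\subsection{Setting of the problem}

Throughout, $Q\subset\bbR^n$, $n\ge1$, is a bounded domain of class $C^\infty$, and the data are subject to the standing assumption of~\cite{GT}.

\begin{condition}\label{condKm}
$K\in H^{1/2}(\partial Q)$, $m\in H^1(Q)$, $\int_{\partial Q}K\,d\Gamma>0$, and $\int_Qm\,dx>0$.
\end{condition}

The function $u=\cH(\hat v)$ is right-continuous. It starts from $1$ if $\hat v(0)<\beta$ and from $-1$ otherwise. It keeps the value $1$ until $\hat v$ reaches $\beta$, and keeps the value $-1$ until $\hat v$ reaches $\alpha$. Its jumps are the {\it switchings}.

Let $0=\lambda_0<\lambda_1\le\dots$ be the Neumann eigenvalues of $-\Delta$, and let $e_j$ be real orthonormal eigenfunctions with $e_0>0$. Put $m_j=\int_Qme_j\,dx$ and $K_j=\int_{\partial Q}Ke_j\,d\Gamma$. By the trace theorem, $\sum K_j^2/(1+\lambda_j)<\infty$, whence $\sum|m_jK_j|<\infty$.

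We use the following facts from~\cite{G} (see also \cite[Theorems~2.1 and~2.2]{GT}). Every initial function in $H^1(Q)$ generates a unique global solution of~\eqref{eqProblem}, with finitely many switchings on bounded time intervals. Its Fourier coefficients satisfy
\begin{equation}\label{eqModes}
\dot v_j=-\lambda_jv_j+K_ju,\qquad \hat v=\sum_{j\ge0}m_jv_j .
\end{equation}
Since $m_0K_0>0$, the switchings never stop.

\begin{definition}
A solution is {\it periodic} if $v(\cdot,t+T)\equiv v(\cdot,t)$ for some $T>0$. A {\it limit sequence} of a sequence $(s_k)$ is a two-sided sequence of the form $\lim_{i\to\infty}s_{k+k_i}$, $k\in\bbZ$, where $k_i\to+\infty$. If $t_k$ are the switching moments of a solution, the limit sequences of $(t_k-t_{k-1})$ are called its {\it limit regimes}.
\end{definition}

\subsection{The kernel}

For $\ell>0$, the {\it kernel} of the data $(Q,K,m)$ on the time scale $\ell$ is
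\begin{equation}\label{eqKernel}
q(t)=\frac1{m_0K_0}\sum_{j\ge1}m_jK_je^{-\ell\lambda_jt}.
\end{equation}
We compare kernels in the norm
$$
\|q\|_*=\int_0^\infty|q|\,dt+\max_{0\le i\le4}\,\sup_{t\ge1}e^t|q^{(i)}(t)|.
$$

Model kernels are built from functions $\rho_1,\dots,\rho_N\in C_c^\infty(\bbR)$. Put $B=9+\frac12\sum\|\rho_j'\|_{L_1}$, and fix $L>4(N+2)B$ so large that all $\rho_j$ are supported in $(-L/2,L/2)$. Set
\begin{equation}\label{eqModelKernel}
R_*(t)=\sum_{j=1}^N(-1)^{j-1}\rho_j(t-jL),\qquad q_*=\tfrac12R_*' .
\end{equation}
In the rest of this section, we assume that
\begin{equation}\label{eqEtaP}
\eta:=\|q-q_*\|_*\le1,\qquad \beta-\alpha=m_0K_0\ell(L+2p),\quad |p|\le1 .
\end{equation}
In particular, $\|q\|_{L_1}\le B-8$. Let $R(t)=-2\int_t^\infty q$ and $\tilde R=R-R_*$. Then $|\tilde R(0)|\le2\eta$, and $|\tilde R^{(i)}(t)|\le2\eta e^{-t}$ for $t\ge1$, $0\le i\le5$.

\subsection{Recurrence for the switching moments}

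Polynomials in $z$ will act on sequences by the rule $(z\xi)_k=\xi_{k-1}$. Put
$$
D_j(z)=\frac{1+z}{1-z}(1-z^j)=1+2z+\dots+2z^{j-1}+z^j .
$$
For a two-sided sequence with $|\xi_k|\le B$ and for $0\le\tau\le2B$, define
$$
H_k(\tau)=\xi_k-p-\tau-\tfrac12R(0)+\sum_{j\ge1}(-1)^{j-1}R\bigl(jL+(D_j\xi)_k-\tau\bigr).
$$
This is an analogue, for arbitrary switching sequences, of the second characteristic function of~\cite{GT}. The argument in the $j$th term is at least $jL/2$. It lies within $L/2$ of $jL$ if $j\le N$, and it exceeds $(N+\frac12)L$ if $j>N$. Therefore,
\begin{gather}
H_k(\tau)=\xi_k-p-\tau+\sum_{j=1}^N\rho_j\bigl((D_j\xi)_k-\tau\bigr)+\cE_k(\tau),\label{eqH}\\
\cE_k(\tau)=-\tfrac12\tilde R(0)+\sum_{j\ge1}(-1)^{j-1}\tilde R\bigl(jL+(D_j\xi)_k-\tau\bigr),\qquad |\cE_k|,\,|\cE_k'|\le2\eta.\label{eqE}
\end{gather}

Consider a solution of~\eqref{eqProblem}. We measure time in units of $\ell$, starting from a switching to $u=1$. Thus $t_0=0$ and $u=(-1)^k$ on $[t_k,t_{k+1})$. Set
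$$
y=\frac{\hat v-(\alpha+\beta)/2}{m_0K_0\ell},\qquad
w=\frac{m_0v_0-(\alpha+\beta)/2}{m_0K_0\ell},\qquad
\xi_k=(-1)^{k-1}w(t_k)-\frac L2 .
$$
The thresholds for $y$ are $\pm(L/2+p)$. Since $\dot w=u$, we have
\begin{equation}\label{eqDurations}
t_k-t_{k-1}=L+\xi_k+\xi_{k-1},\qquad t_k-t_{k-j}=jL+(D_j\xi)_k .
\end{equation}

\begin{lemma}\label{lReduction}
\begin{enumerate}
\item For every solution, $(\xi_k)$ is bounded, and each of its limit sequences satisfies
\begin{equation}\label{eqNecessary}
|\xi_k|\le B,\qquad H_k(0)=0,\qquad H_k'(0)\le0\qquad(k\in\bbZ).
\end{equation}
\item A periodic sequence that satisfies~\eqref{eqNecessary} and $H_k(\tau)<0$ for $0<\tau\le2B$, $k\in\bbZ$, comes from a periodic solution.
\item For a periodic solution, $(\xi_k)$ is periodic. If $d$ is its least period, then the solution has $\lcm(2,d)$ switchings per least period.
\end{enumerate}
\end{lemma}

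\begin{proof}
1. Extend $u$ to $t<0$ by taking $t_k=kL$ for $k<0$. By~\eqref{eqModes},
\begin{equation}\label{eqVj}
v_j(t)=\ell K_j\int_0^\infty e^{-\ell\lambda_js}u(t-s)\,ds+d_je^{-\ell\lambda_jt}\qquad(j\ge1),
\end{equation}
where $\sum d_j^2<\infty$. Hence $y(t)=w(t)+\int_0^\infty q(s)u(t-s)\,ds+o(1)$ as $t\to\infty$, and the derivative of the remainder also tends to zero. Taking $t=t_k$, we get $\limsup|\xi_k-p|\le\|q\|_{L_1}$. So $|\xi_k|\le B$ for large $k$, and $\inf(t_k-t_{k-1})>0$.

Splitting the integral at the switchings, we obtain, for $0\le\tau<t_k-t_{k-1}$,
\begin{equation}\label{eqY}
(-1)^{k-1}y(t_k-\tau)-\frac L2-p
=\xi_k-p-\tau-\frac{R(0)}2+\sum_{j\ge1}(-1)^{j-1}R(t_k-t_{k-j}-\tau)+o(1).
\end{equation}
The left-hand side is zero for $\tau=0$ and negative for $\tau>0$. Since $R$ and $R'$ decay exponentially, we may pass to the limit in~\eqref{eqY} and in its derivative at $\tau=0$. This gives~\eqref{eqNecessary}.

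2. Define $t_k$, $k\in\bbZ$, by $t_0=0$ and~\eqref{eqDurations}, and put $u=(-1)^k$ on $[t_k,t_{k+1})$. Define $v_0$ through $\dot w=u$, $w(0)=-L/2-\xi_0$, and define $v_j$ by~\eqref{eqVj} with $d_j=0$. Since $|v_j|\le|K_j|/\lambda_j$, we obtain a periodic $H^1$-valued solution of the heat equation with flux $Ku$. For this solution, \eqref{eqY} holds without the remainder. Its left-hand side equals $H_k(\tau)$ for $\tau\le2B$, and is at most $-\tau+2\|q\|_{L_1}<0$ for $\tau>2B$. Thus $u=\cH(\hat v)$.

3. If $v$ is periodic, so are $w$ and $u=\dot w$. Hence the number of switchings per period is an even period of $(\xi_k)$. Conversely, by~\eqref{eqDurations}, an even period of $(\xi_k)$ gives a period $T$ of $u$ and $w$. Then, for $j\ge1$, the function $v_j(t+T)-v_j(t)$ is periodic and decays, so it vanishes.
\end{proof}

\section{Model Recurrence}\label{secModel}

\subsection{The planar map}

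Fix odd functions $\psi_0,\chi_0\in C^\infty(\bbR)$ with the following properties. The function $\psi_0$ is nondecreasing, $\psi_0(\sigma)=\sigma^3$ on $[-3,3]$, $\psi_0(\sigma)\ge\sigma$ for $\sigma\ge1$, and $\psi_0(\sigma)=\sigma$ for large $\sigma$. The function $\chi_0$ has compact support, $\chi_0(\sigma)=\sigma/3$ on $[-6,6]$, $|\chi_0|\le3$, and $|\chi_0'|\le1/3$. For small $\mu,\gamma\ge0$, put
$$
\psi=\psi_0-3\mu\chi_0,\qquad \chi=\chi_0+9\gamma\chi_0^2,\qquad \rho_1(\sigma)=\psi(\sigma)-\sigma,\qquad\rho_2=\chi .
$$
Near zero, $\psi=\sigma^3-\mu\sigma$ and $\chi=\sigma/3+\gamma\sigma^2$. If the terms of~\eqref{eqH} with $j\ge3$ and $\cE_k(0)$ are collected into an error $-\delta_k$, the equation $H_k(0)=0$ becomes
\begin{equation}\label{eqPlanar}
\psi\bigl((D_1\xi)_k\bigr)+\chi\bigl((D_2\xi)_k\bigr)=\xi_{k-1}+p+\delta_k\qquad(k\in\bbZ).
\end{equation}

\begin{lemma}\label{lGlobal}
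Let $d_0>0$. If $\mu$, $\gamma$, $|p|$, and $\sup|\delta_k|$ are small enough, then every solution of~\eqref{eqPlanar} satisfies $\sup|\xi_k|\le d_0$.
\end{lemma}

\begin{proof}
1. The solutions are uniformly bounded because $\rho_1$ and $\rho_2$ are. Shifting and passing to the limit, we see that it suffices to prove that $\xi=0$ when $\mu=\gamma=p=\delta_k=0$.

Put $\sigma_k=\xi_k+\xi_{k-1}$. Then $|\psi_0(\sigma_k)-\xi_{k-1}|\le3$. If $\xi_{k-1}\ge4$, then $1\le\sigma_k\le\xi_{k-1}+3$, so $|\xi_k|\le|\xi_{k-1}|-1$. The case $\xi_{k-1}\le-4$ is symmetric. If $|\xi_{k-1}|\le4$, then $|\sigma_k|\le2$ and $|\xi_k|\le6$. It follows that $\sup|\xi_k|\le6$, and hence $|\sigma_k|<3$. The equation therefore reads
\begin{equation}\label{eqCubic}
\xi_k-\xi_{k-1}+\xi_{k-2}=-3\sigma_k^3 .
\end{equation}

2. We use the Lyapunov function of Lur'e type $E_k=\frac13(\xi_k^2-\xi_k\xi_{k-1}+\xi_{k-1}^2)+\frac14\sigma_k^4$. By~\eqref{eqCubic},
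$$
E_k-E_{k-1}=\tfrac14\sigma_k^4-\tfrac14\sigma_{k-1}^4-\sigma_k^3(\sigma_k-\sigma_{k-1})\le0,
$$
with equality only for $\sigma_k=\sigma_{k-1}$. As $E_k$ is bounded, $\sigma_k-\sigma_{k-1}\to0$ for $k\to-\infty$. The sum of two consecutive equations~\eqref{eqCubic} now gives $\sigma_k+6\sigma_k^3\to0$. Thus $\sigma_k\to0$, and $\xi_{k-1}=\sigma_k^3+(\sigma_k+\sigma_{k-1})/3\to0$. The nonnegative nonincreasing sequence $E_k$ tends to zero at $-\infty$, so it vanishes.
\end{proof}

For $\delta_k=0$, equation~\eqref{eqPlanar} defines a smooth map $(\xi_{k-1},\xi_{k-2})\mapsto(\xi_k,\xi_{k-1})$ near the origin. This map has a fixed point $(\xi_*,\xi_*)$, where $(\frac13-2\mu)\xi_*+16\gamma\xi_*^2+8\xi_*^3=p$. The linearized equation is $P\xi=0$, with
$$
P(z)=a_1(1+z)+a_2(1+z)^2-z,\qquad a_1=\psi'(2\xi_*),\quad a_2=\chi'(4\xi_*).
$$
Note that $P(-1)=1$. The multipliers $\Lambda,\bar\Lambda$ are the reciprocals of the roots of $P$. For $\mu=\gamma=p=0$, we have $P=(1-z+z^2)/3$ and $\Lambda=e^{i\pi/3}$.

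Since $\Lambda^k\ne1$ for $k=1,\dots,4$, the Neimark--Sacker normal form applies~\cite[Sec.~4.7]{Kuz}. That is, there is a complex coordinate $Z$, centered at the fixed point and smooth jointly with the parameters, in which the map is
\begin{equation}\label{eqNormal}
Z\mapsto\Lambda Z(1+c|Z|^2)+O(|Z|^4).
\end{equation}
For zero parameters, put $Z=(\Lambda\xi_k-\xi_{k-1})/(i\sqrt3)$. Then~\eqref{eqCubic} becomes
$$
Z\mapsto\Lambda Z+i\sqrt3\,\Lambda\bigl((1+\Lambda)Z+(1+\bar\Lambda)\bar Z\bigr)^3+O(|Z|^5).
$$
There are no quadratic terms, so $\Lambda c$ is the coefficient of $Z^2\bar Z$. Hence $c=9\sqrt3\,i(1+\Lambda)$ and $\Re c=-27/2<0$. We rescale $Z$ so that $|\Lambda|\Re c=-3/2$ for all small parameters, and we write $Z_k=Z(\xi_k,\xi_{k-1})$.

Fix $d_0$ so small that, for small parameters, the map acts on $[-d_0,d_0]^2$ by
\begin{equation}\label{eqRadial}
|Z|\mapsto|Z|\,(|\Lambda|-\varkappa|Z|^2),\qquad \varkappa=\varkappa(Z)\in[1.49,1.51].
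\end{equation}
Then fix $\gamma\in(0,10^{-3})$ small enough for this and for Lemma~\ref{lGlobal}. From now on, $\mu>0$ is sufficiently small and
$$
|p|\le\mu^{3/4},\qquad J=\lceil\mu^{-3/4}\rceil,\qquad \cA=\{0.9\sqrt\mu\le|Z|\le1.1\sqrt\mu\}.
$$
Constants in $O(\cdot)$ are independent of $\mu$ and $p$ until $\mu$ is fixed. We have $\xi_*=3p+O(\mu^{3/2})$, $a_1=-\mu+O(\mu^{3/2})$, and $a_2=\frac13+24\gamma p+O(\mu^{3/2})$. Consequently,
\begin{equation}\label{eqLambda}
|\Lambda|=1+\tfrac32\mu+O(\mu^{3/2}),\qquad 2\cos\arg\Lambda=1-216\gamma p+O(\mu).
\end{equation}

The next lemma shows that long sums distinguish the annulus $\cA$ from the fixed point.

\begin{lemma}\label{lDrift}
Let $\xi$ satisfy~\eqref{eqPlanar} with $|\delta_k|\le\mu^{3/2}$, and let $Z_k\in\cA$ for all $k$. Then $(D_j\xi)_k\le2j\xi_*-\sqrt\mu$ for all $k$ and all $j\ge J$.
\end{lemma}

\begin{proof}
The sequence $\tilde\xi=\xi-\xi_*$ is $O(\sqrt\mu)$ and satisfies $(P\tilde\xi)_k=-\gamma(D_2\tilde\xi)_k^2+O(\mu^{3/2})$. Since $P=D_2/3-z+O(\mu^{3/4})$, this gives $(D_2\tilde\xi)_k=3\tilde\xi_{k-1}+O(\mu)$. Thus
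$$
(P\tilde\xi)_k=-9\gamma\tilde\xi_{k-1}^2+O(\mu^{3/2}).
$$
On $\cA$, we have $\tilde\xi_k^2+\tilde\xi_{k-1}^2\ge c_1\mu$. Summing over $j$ consecutive indices, we obtain
$$
\tfrac12P(1)(D_j\tilde\xi)_k\le-c_2j\mu+O(\sqrt\mu),
$$
where $c_1,c_2>0$ do not depend on $\mu$ and $j$. It remains to note that $P(1)\to1/3$ and $j\mu\ge\mu^{1/4}$.
\end{proof}

\subsection{Deformation of the characteristic polynomial}

The number $P(0)$ is the speed at which the solution corresponding to $\xi_*$ approaches a threshold. We now make it negative. We use only the polynomials $D_j$ with $j\ge J$, and no root is allowed to cross the unit circle. The exponential correction in the proof is modelled on the elementary factors of Weierstrass.

\begin{lemma}\label{lPath}
There are $N\ge J$ and smooth functions $a_j:[0,1]\to(-1,1)$, $J\le j\le N$, with $a_j(0)=0$, such that the polynomials
$$
P_s=P+\sum_{j=J}^Na_j(s)D_j,\qquad 0\le s\le1,
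$$
have no zeros on the circle $|z|=1$, and $P_1(0)<0$.
\end{lemma}

\begin{proof}
1. Put $r=1/|\Lambda|<1$, so that $1-r=O(\mu)$. For $\tau\in[-\frac12,1]$, let
$$
b_\tau=P(\tau)\frac{1-\tau}{1+\tau},\qquad W_\tau(z)=P(z)-b_\tau\frac{1+z}{1-z}.
$$
The cubic polynomial $(1-z)W_\tau$ vanishes at $z=\tau$, so it equals $a_2(\tau-z)(z^2+n_1z+n_0)$. Comparing the coefficients of $z^2$ and the values at $z=-1$, we find
$$
n_1=\tau-1+\frac{P'(0)}{a_2}=\tau-2+o(1),\qquad n_0=\frac2{a_2(1+\tau)}+n_1-1 .
$$
As $\mu\to0$, the discriminant $n_1^2-4n_0$ tends uniformly to $(4-\tau)^2-24/(1+\tau)<0$. Since $a_2<1/2$, the number $n_0$ decreases in $\tau$, and it equals $r^2$ at $\tau=1$. Hence
$$
(1-z)W_\tau=a_2n_0(\tau-z)(1-\zeta z)(1-\bar\zeta z),
$$
where $\zeta=\zeta(\tau)$ is continuous, $\Re\zeta>0$, $|\zeta|\le1/r$, and $\zeta(1)=\Lambda$.

2. Let $s\in[0,1]$ parametrize the following path of pairs $(\kappa,\tau)$. First $\tau=1$, and $\kappa$ runs from $\Lambda$ to $1/r$ along the short arc of the circle $|\kappa|=1/r$. Then $\kappa=1/r$, and $\tau$ decreases to $-\frac12$. Put
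$$
\tau'=\max(\tau,r),\qquad V_\kappa(z)=\frac{1-\kappa z}{1-r^2\kappa z},\qquad
M=\frac{1-z}{1-z/\tau'}\cdot\frac{V_\kappa V_{\bar\kappa}}{V_\zeta V_{\bar\zeta}} .
$$
Then $M=1$ for $s=0$, and
\begin{equation}\label{eqWM}
W_\tau M=a_2n_0\,\frac{\tau-z}{1-z/\tau'}\,(1-r^2\zeta z)(1-r^2\bar\zeta z)\,V_\kappa V_{\bar\kappa}.
\end{equation}
For $\tau\ge r$, the fraction in~\eqref{eqWM} equals $\tau$. For $\tau<r$, its pole is cancelled by the zero of $V_{1/r}$. Thus $W_\tau M$ is holomorphic in $|z|<1/r$, depends continuously on $s$, and has no zeros on the unit circle.

3. The function $M$ is a product of five factors $(1-\kappa'z)/(1-\kappa''z)$ with
$$
|\kappa'|,|\kappa''|\le1/r,\qquad \Re\kappa''>0,\qquad |\kappa'-\kappa''|=O(\mu).
$$
Therefore $M(-1)=1+O(\mu)$, and the Taylor coefficients of $\ln M$ of orders at most $J$ are $O(\mu)$. Let $f$ be the real polynomial of degree at most $J$ such that $Me^f-1$ vanishes at $z=-1$ and has a zero of order at least $J$ at $z=0$. It is continuous in $s$, and the moduli of its coefficients sum to $O(J\mu)=O(\mu^{1/4})$.

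Define the numbers $a_j(s)$, $j\ge J$, by
$$
U(z):=\frac{1-z}{1+z}\,W_\tau\,(1-Me^f)=\sum_{j\ge J}a_j(s)z^j .
$$
The function $U$ is holomorphic in $|z|<1/r$, vanishes identically for $s=0$, and satisfies $U(1)=-b_\tau$. Hence
$$
P+\sum_{j\ge J}a_j(s)D_j=P-\frac{1+z}{1-z}\,(b_\tau+U)=W_\tau Me^f .
$$
This function has no zeros on the unit circle. For $s=1$, its value at $z=0$ is $-a_2n_0/2<0$.

4. We show that $\int_{|z|=1}|U|\,|dz|\to0$ as $\mu\to0$, uniformly in $s$. This will give $|a_j(s)|<1/2$.

On the arc $|1+z|\le\frac12$, all the denominators satisfy $|1-\kappa''z|>\frac13$. So $|1-Me^f|\le C\mu^{1/4}\min(1,J|1+z|)$ there, and the arc contributes $O(\mu^{1/4}\ln J)$. On the rest of the circle, $U$ is uniformly bounded by~\eqref{eqWM}, because $|1-z|\le2|\tau'-z|$ and $|V_\kappa|=|V_{\bar\kappa}|=1/r$. Moreover, outside a set of length $O(\sqrt\mu)$, all $|1-\kappa''z|$ are at least $\sqrt\mu$. There $M=1+O(\sqrt\mu)$ and $U=O(\mu^{1/4})$.

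5. For fixed $\mu$, the functions $a_j$ are continuous and decay geometrically in $j$, uniformly in $s$. We truncate the series at a large $N$ and approximate the $a_j$ uniformly by smooth functions vanishing at $s=0$. This preserves the required properties.
\end{proof}

\subsection{Elimination of the fixed point}

Fix $\mu$ and a value $p=p_0$, and take $a_j$ from Lemma~\ref{lPath}. Let $g:\bbR\to[0,1]$ be smooth, with $g=0$ on $(-\infty,1]$ and $g=1$ on $[2,\infty)$. Put $\rho_j=0$ for $2<j<J$. For $J\le j\le N$, we use a logarithmic cutoff:
\begin{equation}\label{eqRhoj}
\rho_j(2j\xi_*+\sigma)=a_j\bigl(g(-\eps\ln|\sigma|)\bigr)\,\sigma,\qquad\eps>0 .
\end{equation}
The right-hand side is smooth, is supported in $|\sigma|\le e^{-1/\eps}$, and equals $a_j(1)\sigma$ near $\sigma=0$. Also $|\rho_j|\le e^{-1/\eps}$ and $|\rho_j'|\le1+O(\eps)$.

\begin{definition}
A two-sided sequence $\xi$ is {\it admissible} if, for all $k$,
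\begin{equation}\label{eqAdmissible}
\xi_k+\sum_{j=1}^N\rho_j\bigl((D_j\xi)_k\bigr)=p_0,\qquad 1+\sum_{j=1}^N\rho_j'\bigl((D_j\xi)_k\bigr)\ge0 .
\end{equation}
\end{definition}

These are the relations $H_k(0)=0$ and $H_k'(0)\le0$ for $q=q_*$. They are preserved under shifts and termwise limits. The constant sequence $\xi_*$ satisfies the equation in~\eqref{eqAdmissible}. It violates the inequality, whose left-hand side equals $P_1(0)<0$.

\begin{theorem}\label{tAnnulus}
If $\eps$ is small enough, then every admissible sequence satisfies $0.94\sqrt\mu\le|Z_k|\le1.06\sqrt\mu$ for all $k$.
\end{theorem}

\begin{proof}
1. An admissible sequence solves~\eqref{eqPlanar} with $|\delta_k|\le Ne^{-1/\eps}$. By Lemma~\ref{lGlobal}, \eqref{eqRadial}, and~\eqref{eqLambda}, the numbers $A_k=|Z_k|/\sqrt\mu$ are defined, are bounded, and satisfy
$$
A_{k+1}=A_k+\mu A_k\bigl(\tfrac32+O(\sqrt\mu)-\varkappa_kA_k^2\bigr)+o(1),\qquad\varkappa_k\in[1.49,1.51].
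$$
Here $o(1)\to0$ uniformly as $\eps\to0$. Given $\delta\in(0,0.9)$, there is therefore $c_3>0$ such that, for all small $\eps$,
\begin{enumerate}
\item[(a)] $A_{k+1}\le A_k-c_3$ if $A_k\ge1.05$;
\item[(b)] $A_{k+1}\ge A_k+c_3$ if $\delta\le A_k\le0.95$;
\item[(c)] $|A_{k+1}-A_k|\le0.01$ if $A_k\le1.06$.
\end{enumerate}
By (a) and (c), $A_{k+1}\le\max(1.06,A_k-c_3)$ for all $k\in\bbZ$. Hence $\sup A_k\le1.06$.

Suppose that $A_{k_0}<0.94$. By (b), (c), and backward induction, $A_{k-1}\le\max(\delta,A_k-c_3)$ for all $k\le k_0$. So $A_k\le\delta$ for all sufficiently negative $k$. A limit of shifts towards $-\infty$ is then an admissible sequence with $\sup A_k\le\delta$.

2. Assume that the theorem fails. By part~1, along some sequence $\eps\to0$ there are admissible $\xi^\eps$ with $d_\eps=\sup_k|\xi_k^\eps-\xi_*|\to0$. The constant sequence $\xi_*$ is not admissible, so $d_\eps>0$. After a shift, $|\xi_0^\eps-\xi_*|\ge d_\eps/2$. Along a subsequence, $(\xi^\eps-\xi_*)/d_\eps$ converges termwise to a bounded sequence $X\ne0$, and $g(-\eps\ln d_\eps)\to s\in[0,1]$.

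Since $g$ is Lipschitz, formula~\eqref{eqRhoj} shows that
$$
d_\eps^{-1}\rho_j(2j\xi_*+d_\eps\sigma_\eps)\to a_j(s)\sigma\qquad\text{whenever }\sigma_\eps\to\sigma,\quad J\le j\le N.
$$
(For $\sigma=0$, this follows from $|a_j|<1$.) Subtract the equation for $\xi_*$ from the equation for $\xi^\eps$, divide by $d_\eps$, and pass to the limit. The result is $P_sX=0$. But $1/P_s$ has an absolutely convergent Laurent series on the unit circle, so $P_s$ is invertible on bounded two-sided sequences. This contradicts $X\ne0$.
\end{proof}

\section{Periodic and Quasiperiodic Switching}\label{secCircle}

\subsection{The invariant circle}

Let $\cX$ be the Banach space of sequences $Y=(Y_0,Y_1,\dots)$ with the norm $|Y|=\sup2^{-i}|Y_i|$. We consider~\eqref{eqPlanar} with
\begin{equation}\label{eqMemory}
\delta_k=-\cE(\xi_k,\xi_{k-1},\dots),\qquad\cE:\cX\to\bbR .
\end{equation}
The following lemma is an application of Hadamard's graph transform.

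\begin{lemma}\label{lCircle}
Let $\mu$ be small, and let $\|\cE\|_{C^5(\cX)}$ be small depending on $\mu$. Then there are orientation-preserving diffeomorphisms $\phi_p(\theta)$ of $\bbR/2\pi\bbZ$ and functions $A_p(\theta)$, both of class $C^4$ in $(\theta,p)$ for $|p|\le\mu^{3/4}$, with the following properties.
\begin{enumerate}
\item The solutions of~\eqref{eqPlanar}, \eqref{eqMemory} with all $Z_k\in\cA$ are exactly the sequences given by $Z_k=\sqrt\mu\,A_p(\theta_k)e^{i\theta_k}$, $\theta_{k+1}=\phi_p(\theta_k)$.
\item The rotation number $\omega_\cE(p)$ of $\phi_p$ equals $(2\pi)^{-1}\arg\Lambda+O(\mu)$. It is continuous in $p$ and tends to $\omega_0(p)$ as $\|\cE\|_{C^5}\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Write $Z_k=\sqrt\mu\,Ae^{i\theta}$, $Y=(\xi_{k-2},\xi_{k-3},\dots)$, and $\by=(A,Y)$. Let $\cB=\{|A-1|\le0.1,\ |Y|\le1\}$. For $\by\in\cB$, the equation for $\xi_{k+1}$ has a unique root in $[-1,1]$, and its derivative in $\xi_{k+1}$ is at least $1/4$ on that interval. We obtain a map
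$$
(\theta,\by)\mapsto\bigl(\theta+F(\theta,\by,p),\,G(\theta,\by,p)\bigr)
$$
with bounded derivatives up to order five. It is $C^1$-close to the map for $\cE=0$. By~\eqref{eqNormal} and~\eqref{eqLambda}, the latter is
$$
\theta\mapsto\theta+\arg\Lambda+\mu A^2\,{\rm Im}\,c+O(\mu^{3/2}),\qquad
A\mapsto A+\tfrac32\mu A(1-A^2)+O(\mu^{3/2}),\qquad Y\mapsto(\xi_{k-1},Y).
$$
The estimates of the remainders also hold for their first derivatives in $(\theta,A)$.

Use the norm $\|\by\|=\max(\mu^{-1/4}|A|,\mu|Y|)$. For $\cE=0$, we get $\|G_\by\|\le1-2\mu$, while $F_\theta$, $F_\by$, and $G_\theta$ are $O(\mu^{5/4})$. Moreover, $G$ maps $\cB$ into $\cB$ with a positive margin. Hence, for small $\cE$, the map $G$ takes values in $\cB$ and
$$
\|G_\by\|\le1-20h,\qquad |F_\theta|,\ \|F_\by\|,\ \|G_\theta\|\le h,\qquad h=\mu/20 .
$$

2. Let $\Upsilon(\theta,p)\in\cB$ be $2\pi$-periodic and $1$-Lipschitz in $\theta$. The circle map $\phi=\theta+F(\theta,\Upsilon,p)$ has slope at least $1-2h$. So the relation
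\begin{equation}\label{eqTransform}
\Upsilon^+(\phi(\theta,p),p)=G(\theta,\Upsilon(\theta,p),p)
\end{equation}
defines a function $\Upsilon^+$, whose Lipschitz constant is at most $(1-19h)/(1-2h)<1$. If $(\theta^+,\by^+)$ is the image of any point $(\theta,\by)$, then
\begin{equation}\label{eqContraction}
\|\by^+-\Upsilon^+(\theta^+,p)\|\le(1-19h)\,\|\by-\Upsilon(\theta,p)\|.
\end{equation}
Thus $\Upsilon\mapsto\Upsilon^+$ is a contraction in the uniform norm. Its fixed point is an invariant graph, which depends continuously on $\cE$. By~\eqref{eqContraction}, this graph contains all two-sided orbits. We take for $A_p$ its $A$-component and for $\phi_p$ the induced circle map.

3. It remains to prove smoothness. Iterate the transform, starting from a constant. We bound the derivatives $\partial=\partial_\theta^i\partial_p^l$, $i+l\le5$, of all iterates by induction on $i+l$ and, for equal $i+l$, on $l$. The derivative $\partial_\theta$ is already bounded. For any other $\partial$, differentiation of~\eqref{eqTransform} gives
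$$
\phi_\theta^{\,i}\,\partial\Upsilon^+=(G_\by-\Upsilon^+_\theta F_\by)\,\partial\Upsilon+\dots,
$$
where the omitted terms are bounded by the induction hypothesis. Since $(1-19h)/(1-2h)^5<1$, the derivatives $\partial\Upsilon$ stay bounded under iteration. The iterates converge uniformly and are bounded in $C^5$. By interpolation, they converge in $C^4$.

Assertion~2 follows from $F=\arg\Lambda+O(\mu)$ and the continuity of the rotation number.
\end{proof}

\subsection{Description of all periodic solutions}

\begin{definition}\label{defRotational}
The data $(Q,K,m)$ are called {\it rotational} if there are a compact interval $I\subset(0,\infty)$ and a continuous nonconstant function $\omega:I\to(\frac17,\frac15)$ such that the following holds for $\beta-\alpha\in I$.
\begin{enumerate}
\item If $\omega(\beta-\alpha)$ is an irreducible fraction with denominator $d$, then problem~\eqref{eqProblem} has periodic solutions. Each of them has exactly $\lcm(2,d)$ switchings per least period.
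\item If $\omega=\omega(\beta-\alpha)$ is irrational, then problem~\eqref{eqProblem} has no periodic solutions. Every solution has limit regimes, and all of them are of the form $(S(\theta+k\omega))_{k\in\bbZ}$, $\theta\in\bbR$. Here $S$ is a nonconstant continuous $1$-periodic function that does not depend on the solution.
\item The set of gaps in $I$ for which $\omega$ is irrational has positive Lebesgue measure.
\end{enumerate}
\end{definition}

We need three classical facts about orientation-preserving circle diffeomorphisms; see~\cite[Chap.~I]{MS}.
\begin{itemize}
\item (Poincar\'e) Periodic orbits exist if and only if the rotation number is rational. Their least period is then its denominator.
\item (Denjoy) A $C^2$ diffeomorphism with irrational rotation number is topologically conjugate to the corresponding rotation.
\item (Herman~\cite{Her}) If the rotation numbers at the ends of a $C^1$ path of $C^3$ diffeomorphisms differ, then the rotation number is irrational on a set of parameters of positive measure.
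\end{itemize}

\begin{theorem}\label{tKernel}
There are $q_*\in C_c^\infty(0,\infty)$ with $q_*>-1$ and $\eta_0>0$ such that the data $(Q,K,m)$ are rotational whenever their kernel~\eqref{eqKernel} satisfies $\|q-q_*\|_*<\eta_0$ for some $\ell>0$.
\end{theorem}

\begin{proof}
1. Fix a small $\mu$. By~\eqref{eqLambda} and Lemma~\ref{lCircle}, the function $\omega_0$ is close to $1/6$, and $\omega_0(\mu^{3/4})\ne\omega_0(-\mu^{3/4})$. So there is $p_0\in(-\mu^{3/4},\mu^{3/4})$ such that $\omega_0$ is nonconstant in every neighborhood of $p_0$.

Take the functions $\rho_j$ of Sec.~\ref{secModel} for this $p_0$. Choose $\eps$ so small that Theorem~\ref{tAnnulus} holds, $Ne^{-1/\eps}<\mu^{3/2}/2$, and $|\rho_j'|<2$ for $j\ge J$. Define $q_*$ by~\eqref{eqModelKernel}. Since also $\rho_1'\ge-1-\mu$ and $|\rho_2'|<1$, we have $q_*>-1$.

Let $\cE$ be the expression $\cE_k(0)$ in~\eqref{eqE}, with every $\xi_i$ replaced by $3\chi_0(\xi_i)$. The replacement has no effect when all $|\xi_i|\le6$, and it makes $\cE$ a function on the whole of $\cX$. The $j$th term of the series has $C^5$ norm at most $C\eta\,2^{5j}e^{-jL/2}$. Hence $\|\cE\|_{C^5}\le C\eta$, and Lemma~\ref{lCircle} applies for small $\eta$.

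2. Let $\eta$ and $|p-p_0|$ be small. We claim that every sequence satisfying~\eqref{eqNecessary} has $Z_k\in\cA$ for all $k$. Otherwise, we shift counterexamples so that the inclusion fails at $k=0$, and let $\eta\to0$, $p\to p_0$. By~\eqref{eqH} and~\eqref{eqE}, a subsequence converges termwise to an admissible sequence. By Theorem~\ref{tAnnulus}, its point $Z_0$ is interior to $\cA$, which is a contradiction.

Next, let $Z_k\in\cA$ for all $k$, and let $\xi$ satisfy either $H_k(0)=0$ or \eqref{eqPlanar}, \eqref{eqMemory}. In both cases, Lemma~\ref{lDrift} applies. For $p$ near $p_0$, it gives
\begin{equation}\label{eqLeft}
(D_j\xi)_k\le2j\xi_*(p_0)-\sqrt\mu/2\qquad(J\le j\le N).
\end{equation}
Thus $(D_j\xi)_k$ lies to the left of the support of $\rho_j$, and the two equations are equivalent in $\cA$. In particular, every sequence satisfying~\eqref{eqNecessary} is given by an orbit of $\phi_p$.

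3. Conversely, let $\xi$ be given by an orbit of $\phi_p$. By part~2, $H_k(0)=0$. Put $\sigma=(D_1\xi)_k$ and $\sigma'=(D_2\xi)_k$; both numbers are $O(\sqrt\mu)$. By~\eqref{eqH} and~\eqref{eqLeft},
$$
H_k(\tau)=\psi(\sigma-\tau)-\psi(\sigma)+\chi(\sigma'-\tau)-\chi(\sigma')+\cE_k(\tau)-\cE_k(0).
$$
For $0\le\tau\le5$, this gives $H_k'(\tau)\le-(\frac13-12\gamma-\mu-2\eta)<0$. For $5\le\tau\le2B$, we have $\psi(\sigma-\tau)\le-26$ and $|\chi|\le4$. Therefore~\eqref{eqNecessary} holds, and $H_k(\tau)<0$ for $0<\tau\le2B$.

4. Choose $p_1<p_2$ in the neighborhood of $p_0$ from part~2 such that $\omega_0(p_1)\ne\omega_0(p_2)$. Choose $\eta_0$ so small that, for $\eta<\eta_0$, all of the above holds and $\omega_\cE(p_1)\ne\omega_\cE(p_2)$. Let $I$ be the interval of gaps that corresponds to $[p_1,p_2]$ by~\eqref{eqEtaP}, and put $\omega(\beta-\alpha)=\omega_\cE(p)$.

By Lemma~\ref{lReduction} and parts 2 and 3, periodic solutions exist if and only if $\phi_p$ has a periodic orbit. The sequences $(\xi_k)$ and $(\theta_k)$ have the same least period, because $\theta_k$ and $(\xi_k,\xi_{k-1})$ determine each other. Poincar\'e's theorem and assertion~3 of Lemma~\ref{lReduction} now give property~1 and the first statement of property~2.

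Every solution has limit regimes, since $(\xi_k)$ is bounded. By~\eqref{eqDurations} and part~2, each limit regime consists of the values of $\ell(L+\xi_k+\xi_{k-1})$ along an orbit of $\phi_p$. This is a continuous function of $\theta_k$. It is nonconstant, since a simple closed curve does not lie on a line. Denjoy's theorem completes the proof of property~2. Property~3 follows from Herman's theorem.
\end{proof}

\section{Thermostats without Periodic Solutions}\label{secRealization}

\subsection{Arbitrary domain and heaters}

\begin{theorem}\label{tAnyDomain}
Let $Q\subset\bbR^n$, $n\ge1$, be any smooth bounded domain, and let $K\in H^{1/2}(\partial Q)$ satisfy $\int_{\partial Q}K\,d\Gamma>0$. Then there is a finite linear combination $m$ of the eigenfunctions $e_j$, with $\int_Qm\,dx>0$, such that the data $(Q,K,m)$ are rotational. In particular, problem~\eqref{eqProblem} has no periodic solutions for a set of gaps of positive measure.
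\end{theorem}

For the proof, we check that $K$ always excites sufficiently many modes.

\begin{lemma}\label{lSpectrum}
$\dist\bigl(\lambda,\{\lambda_j:K_j\ne0\}\bigr)=o(\lambda)$ as $\lambda\to+\infty$.
\end{lemma}

\begin{proof}
Suppose not. Then there are $c_4>0$ and arbitrarily large $\lambda$ such that $|\lambda_j-\lambda|\ge c_4(\lambda_j+\lambda)$ whenever $K_j\ne0$. The trace inequality
$$
\|f\|^2_{L_2(\partial Q)}\le C\lambda^{-1/2}\bigl(\|\nabla f\|_{L_2}^2+\lambda\|f\|_{L_2}^2\bigr),\qquad\lambda\ge1,
$$
gives, by duality, $\sum K_j^2/(\lambda_j+\lambda)\le C\lambda^{-1/2}$. Hence $\sum_{K_j\ne0}K_j^2/(\lambda_j-\lambda)^2\le C\lambda^{-3/2}$.

For $T\ge1$, let $F(s)=(1-g(s/T))\cos s$, with $g$ as in~\eqref{eqRhoj}. Then $\int_0^\infty(F''+F)^2ds\le C/T$. For large $\lambda$, the function $f(x)=F(\sqrt\lambda\,\dist(x,\partial Q))$ is smooth, equals $1$ on $\partial Q$, and has zero normal derivative. Its Fourier coefficients satisfy
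$$
\sum(\lambda_j-\lambda)^2f_j^2=\|\Delta f+\lambda f\|_{L_2}^2\le CT^{-1}\lambda^{3/2}+C_T\lambda^{1/2}.
$$
By the Cauchy--Schwarz inequality,
$$
\Bigl(\int_{\partial Q}K\,d\Gamma\Bigr)^2=\Bigl(\sum K_jf_j\Bigr)^2\le CT^{-1}+C_T\lambda^{-1}.
$$
Letting $\lambda\to\infty$ and then $T\to\infty$, we contradict Condition~\ref{condKm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tAnyDomain}]
Write $q_*(t)=e^{-2t}\Theta(e^{-t})$ with $\Theta\in C^\infty[0,1]$, and approximate $\Theta$ by a polynomial in $C^4[0,1]$. This gives a finite sum $\sum_{i\ge2}b_ie^{-it}$ within $\eta_0/2$ of $q_*$ in the norm $\|\cdot\|_*$. By Lemma~\ref{lSpectrum}, there are indices $j_i=j_i(\ell)$ such that $K_{j_i}\ne0$ and $\ell\lambda_{j_i}\to i$ as $\ell\to0$. Put
$$
m=\frac{e_0}{K_0}+\sum_i\frac{b_i}{K_{j_i}}\,e_{j_i}.
$$
The kernel is then $q=\sum b_i\exp(-\ell\lambda_{j_i}t)$. For small $\ell$, we have $\|q-q_*\|_*<\eta_0$, and Theorem~\ref{tKernel} applies.
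\end{proof}

\subsection{Positive heaters and sensors}

The weight just constructed may change sign. The inequality $q_*>-1$ allows us to avoid this by choosing the domain.

\begin{theorem}\label{tPositive}
For every $n\ge2$, there are a smooth bounded domain $Q\subset\bbR^n$ and strictly positive functions $K\in C^\infty(\partial Q)$ and $m\in C^\infty(\overline Q)$ such that the data $(Q,K,m)$ are rotational.
\end{theorem}

The domain will be a thin horn, along which heat travels at an almost constant speed. The passage to one dimension is the usual thin-domain limit (cf.~\cite{HR}).

\begin{proof}
We use the following observation twice. Suppose that uniformly bounded functions converge pointwise on $(0,\infty)$, and that their derivatives of orders $0,\dots,5$ are bounded by $Ce^{-2t}$ for $t\ge1$. Then they converge in the norm $\|\cdot\|_*$. This follows from the Arzel\`a--Ascoli theorem and dominated convergence.

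1. Choose $X$ such that $q_*$ is supported in $(0,X)$. For $b\ge9$, consider $\cL=b^{-1}\partial_x^2+\partial_x$ on $(0,X)$ with the Neumann conditions. The operator $-\cL$ is self-adjoint with the weight $e^{bx}$. Its nonzero eigenvalues are $b/4+\pi^2k^2/(bX^2)>2$, $k\ge1$. Let $U=e^{t\cL}q_*$, and let $\bar q$ be the weighted mean of $q_*$. Then $\bar q\to0$ as $b\to\infty$. We claim that
\begin{equation}\label{eqQb}
q_b:=\frac{U(0,\cdot)-\bar q}{1+\bar q}\to q_*\quad\text{in the norm }\|\cdot\|_*\quad\text{as }b\to\infty .
\end{equation}

The function $\partial_x\partial_t^iU$ solves the same equation as $U$, with the Dirichlet conditions and with initial data bounded uniformly in $b$. Since $e^{-3x-2t}$ is a supersolution, $|\partial_x\partial_t^iU|\le C_ie^{-2t}$. The weighted mean of $\partial_t^i(U-\bar q)$ is zero. Hence $|q_b^{(i)}|\le C_i'e^{-2t}$ uniformly in $b$.

Further, the function
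$$
q_*(x+t)+q_*'(t)\,\frac{b^{-1}e^{-bx}+xe^{-bX}}{1-e^{-bX}}
$$
has the same initial and boundary data as $U$, and it solves the equation up to an error $O(1/b)$. By the maximum principle, it differs from $U$ by at most $Ct/b$. So $q_b\to q_*$ pointwise, and~\eqref{eqQb} follows. Fix $b$ with $\|q_b-q_*\|_*<\eta_0/2$.

2. Let $\Omega=\{(x_1,x'):0<x_1<X,\ |x'|<e^{bx_1/(n-1)}\}$. Its cross-sections have measure proportional to $e^{bx_1}$. Rounding the edges within their $\eps$-neighborhoods, we obtain smooth domains $\Omega_\eps\subset\Omega$ that are Lipschitz uniformly in $\eps$. They admit uniformly bounded extension operators $H^1(\Omega_\eps)\to H^1(\Omega)$; see~\cite{Che}. Put
$$
Q_\eps=\{(x_1,\eps x'):(x_1,x')\in\Omega_\eps\},\qquad m=1+q_*(x_1)>0 .
$$
Let $K=\eps^{1-n}k(x'/\eps)$ on the end $x_1=0$, and $K=0$ elsewhere. Here $k\ge0$ is smooth, is supported in $|x'|<1/2$, and has integral $1$. Then $m_0K_0\to1+\bar q$ as $\eps\to0$.

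In the variables of $\Omega_\eps$, the squared norm of $H^1(Q_\eps)$ is $\eps^{n-1}$ times
\begin{equation}\label{eqEnergy}
\int_{\Omega_\eps}\bigl(f^2+f_{x_1}^2+\eps^{-2}|\nabla_{x'}f|^2\bigr)\,dx .
\end{equation}
By the trace theorem, the functional $f\mapsto\int Kf\,d\Gamma$ has norm $O(\eps^{(1-n)/2})$ on $H^1(Q_\eps)$. Also $\|m\|_{H^1(Q_\eps)}=O(\eps^{(n-1)/2})$. Thus
\begin{equation}\label{eqVariation}
\sum_j|m_jK_j|\le C\quad\text{uniformly in }\eps .
\end{equation}

3. Suppose that~\eqref{eqEnergy} stays bounded for a family of functions as $\eps\to0$. Then a subsequence of their extensions converges, weakly in $H^1(\Omega)$ and strongly in $L_2(\Omega)$, to a function of $x_1$ alone. This has two consequences.

3a. We have $\lambda_1(Q_\eps)\ge2b$ for small $\eps$. Otherwise, the eigenfunctions $e_1$, normalized in $L_2(\Omega_\eps)$, would have a nonzero limit with zero weighted mean and with Rayleigh quotient for $-b\cL$ at most $2b$. This is impossible by part~1.

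3b. For $\lambda>0$, the functions $(\lambda-\Delta)^{-1}m$ have bounded energy~\eqref{eqEnergy}. Testing their equation with functions of $x_1$, we identify the weak limit as $(\lambda-b\cL)^{-1}m$. Taking the traces at $x_1=0$, we get
\begin{equation}\label{eqFunctional}
\sum_jm_jK_j\Phi(\lambda_j)\to\bigl(\Phi(-b\cL)m\bigr)(0)
\end{equation}
for $\Phi(s)=1/(s+\lambda)$. These functions span a dense subspace of $C_0[0,\infty)$. Both sides of~\eqref{eqFunctional} are bounded by $C\sup|\Phi|$, by~\eqref{eqVariation} and the embedding $H^1(0,X)\subset C[0,X]$. So~\eqref{eqFunctional} also holds for $\Phi(s)=e^{-st/b}$, $t>0$.

4. By part~3b, the kernels of $(Q_\eps,K,m)$ on the time scale $\ell=1/b$ converge pointwise to $q_b$. By~\eqref{eqVariation} and part~3a, they satisfy the bounds in the initial observation. Hence $\|q-q_*\|_*<\eta_0$ for small $\eps$. Fix such an $\eps$. Since $\ell\lambda_1\ge2$, the inequality persists when a small positive constant is added to $K$. It remains to apply Theorem~\ref{tKernel}.
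\end{proof}

\subsection{Corollaries}

\begin{corollary}
Let the data be those of Theorem~$\ref{tAnyDomain}$ or~$\ref{tPositive}$.
\begin{enumerate}
\item For all gaps in $I$, there is no periodic solution with fewer than six switchings per period. In particular, the finite list of periodic solutions in~\cite[Theorem~4.1]{GT} is empty on a whole interval of gaps.
\item For every $N_0$, there is an open interval of gaps on which no periodic solution has at most $N_0$ switchings per period. Periodic solutions do exist for some gaps in this interval.
\end{enumerate}
\end{corollary}

\begin{proof}
Fractions in $(\frac17,\frac15)$ have denominators at least $6$, which gives assertion~1. The set $\omega(I)$ is a nondegenerate interval. So $\omega$ takes a rational value with denominator greater than $N_0$ at some interior point of $I$. By continuity, it avoids all fractions with denominators at most $N_0$ near that point. This gives assertion~2.
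\end{proof}

\begin{remark}
In Theorem~\ref{tPositive}, we have $\int_{\partial Q}mK\,d\Gamma>0$. For these data, periodic solutions exist for all small gaps by~\cite[Theorem~4.3]{GT} and for all large gaps by~\cite{G}. Thus the restriction on the gap cannot be removed from either result, even for positive data and even if any number of switchings is allowed. We do not know whether periodic solutions can be absent when $K\ge0$, $m\ge0$, and $Q$ is an interval or, more generally, a convex domain.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Che} D.~Chenais, On the existence of a solution in a domain identification problem, {\it J. Math. Anal. Appl.} {\bf 52} (1975), 189--219.

\bibitem{EPT} A.~Enin, P.~Perstneva, S.~Tikhomirov, Periodic solutions of parabolic equations with hysteresis in the dimension~1, {\it Zap. Nauchn. Sem. POMI} {\bf 489} (2020), 36--54.

\bibitem{FJ} A.~Friedman, L.-S.~Jiang, Periodic solutions for a thermostat control problem, {\it Comm. Partial Differential Equations} {\bf 13} (1988), 515--550.

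\bibitem{GS} K.~Glashoff, J.~Sprekels, An application of Glicksberg's theorem to set-valued integral equations arising in the theory of thermostats, {\it SIAM J. Math. Anal.} {\bf 12} (1981), 477--486.

\bibitem{G} P.~Gurevich, Periodic solutions of parabolic problems with hysteresis on the boundary, {\it Discrete Contin. Dyn. Syst.} {\bf 29} (2011), 1041--1083.

\bibitem{GJ} P.~Gurevich, W.~J\"ager, Parabolic problems with the Preisach hysteresis operator in boundary conditions, {\it J. Differential Equations} {\bf 247} (2009), 2966--3010.

\bibitem{GJS} P.~Gurevich, W.~J\"ager, A.~Skubachevskii, On periodicity of solutions for thermocontrol problems with hysteresis-type switches, {\it SIAM J. Math. Anal.} {\bf 41} (2009), 733--752.

\bibitem{GT} P.~Gurevich, S.~Tikhomirov, Symmetric periodic solutions of parabolic problems with hysteresis, arXiv:1010.4064.

\bibitem{HR} J.~K.~Hale, G.~Raugel, Reaction-diffusion equation on thin domains, {\it J. Math. Pures Appl.} {\bf 71} (1992), 33--95.

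\bibitem{Her} M.~R.~Herman, Mesure de Lebesgue et nombre de rotation, in: {\it Geometry and Topology}, Lecture Notes in Math. {\bf 597}, Springer, 1977, 271--293.

\bibitem{KP} M.~A.~Krasnosel'skii, A.~V.~Pokrovskii, {\it Systems with Hysteresis}, Springer, 1989.

\bibitem{Kuz} Yu.~A.~Kuznetsov, {\it Elements of Applied Bifurcation Theory}, 3rd ed., Springer, 2004.

\bibitem{MS} W.~de~Melo, S.~van~Strien, {\it One-Dimensional Dynamics}, Springer, 1993.

\bibitem{Pr} J.~Pr\"uss, Periodic solutions of the thermostat problem, in: {\it Differential Equations in Banach Spaces}, Lecture Notes in Math. {\bf 1223}, Springer, 1986.

\bibitem{Sei} T.~I.~Seidman, Switching systems: thermostats and periodicity, preprint, 1983.

\bibitem{SKHB} J.~Sieber, P.~Kowalczyk, S.~J.~Hogan, M.~di~Bernardo, Dynamics of symmetric dynamical systems with delayed switching, arXiv:0804.0408.

\bibitem{Sz} W.~Szczechla, Cyclic hybrid systems of flows on manifolds, arXiv:1503.00187.

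\bibitem{Tsy} Ya.~Z.~Tsypkin, {\it Relay Control Systems}, Cambridge University Press, 1984.

\bibitem{Vis} A.~Visintin, {\it Differential Models of Hysteresis}, Springer, 1994.

\end{thebibliography}

\end{document}
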